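\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Ex}{\mathrm{Ex}}

\title[Fibres of the ramified Prym map]{The fibres of the Prym map for double coverings ramified in two or four points}
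\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Prym map for double coverings of curves of genus $g$ ramified in $r>0$ points is injective exactly when $r\ge 6$. We study its fibres in the other two cases. For $r=4$ we determine all of them in every genus $g\ge2$: two distinct coverings have the same Prym variety if and only if they are related by one tetragonal construction or by two successive bigonal constructions. For $r=2$ and $g\ge 10$ we prove that the fibre through a covering is given by the tetragonal construction, except possibly when the base is hyperelliptic, trigonal or bielliptic, or the branch divisor is a fibre of a double covering of a curve of genus $2$. An appendix shows that the bound $g\ge10$ is sharp.
\end{abstract}

\maketitle

A double covering of curves is usually, but not always, determined by its Prym variety. This paper is about the exceptions in the ramified case.

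We work over $\mathbb C$. Let $\pi:D\to C$ be a double covering of smooth projective curves, with $g(C)=g\ge1$ and branch divisor $B$ of degree $r>0$. It corresponds to a triple $(C,\eta,B)$ with $\eta^2\cong\cO_C(B)$, and $\cR_{g,r}$ denotes the moduli space of these triples. The Prym variety $P=\Ker\Nm_\pi\subset JD$ has dimension $n=g-1+\frac r2$. The theta divisor of $JD$ induces on it a polarization $\Xi$ of type $\delta=(1,\dots,1,2,\dots,2)$, with $g$ entries equal to $2$. This defines the Prym map
\[
\cP_{g,r}:\cR_{g,r}\longrightarrow \cA^\delta_n .
\]

Completing work of Marcucci and Pirola \cite{mp} and of Marcucci and Naranjo \cite{mn}, Naranjo and Ortega \cite{no} proved that $\cP_{g,r}$ is generically injective whenever $\dim\cR_{g,r}\le\dim\cA_n^\delta$. The one exception is $\cP_{3,4}$, which has degree $3$ (\cite{nr}, \cite{bcv}). Later, Ikeda \cite{ik} for $g=1$ and Naranjo and Ortega \cite{no2} for all $g$ showed that $\cP_{g,r}$ is injective if $r\ge6$. It is not injective for $r=2,4$, so in these cases the Torelli problem asks for the fibres.

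For $r=4$, Nagaraj and Ramanan \cite{nr} recovered the covering when $C$ is not hyperelliptic and $h^0(\eta^2)=1$. They also extended Donagi's tetragonal construction \cite{do} to the coverings for which $B$ moves in a pencil, and proved that the Prym map has generic degree $3$ on this locus. Fibres birational to elliptic curves occur for general coverings of hyperelliptic curves (\cite{no2}, \cite{fns}) and for certain coverings of plane quartics \cite{cz}. Our first result gives all the fibres, with no hypothesis on the coverings. The two constructions in the statement are defined in Section 1; the second one applies only to hyperelliptic $C$.

\begin{thm}\label{A}
Let $g\ge2$. Two distinct coverings in $\cR_{g,4}$ have isomorphic polarized Prym varieties if and only if one of them is obtained from the other by the tetragonal construction or by the double bigonal construction.
\end{thm}

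In particular, for $g\ge4$ every fibre through a covering of a non-hyperelliptic curve has at most three points (Corollary \ref{three}). As in \cite{nr} and \cite{no}, we study $|\Xi|$ through rank two bundles on $C$, and for the coverings treated in \cite{nr} the conclusion is due to Nagaraj and Ramanan. To handle all coverings at once, we show that the base locus of the divisors singular at a base point of $|\Xi|$ carries a canonical field of directions. Every Abel--Prym curve is tangent to this field, so it can be identified by the uniqueness theorem for differential equations.

The second part of the paper deals with $r=2$. We call a covering in $\cR_{g,2}$ \emph{special} if $C$ is hyperelliptic, trigonal or bielliptic, or if $B$ is a fibre of a double covering from $C$ to a curve of genus $2$.

\begin{thm}\label{B}
Let $g\ge10$ and let $\pi\in\cR_{g,2}$ be non-special. A covering $\pi'\ne\pi$ in $\cR_{g,2}$ has the same polarized Prym variety as $\pi$ if and only if it is obtained from $\pi$ by the tetragonal construction. This statement is false for $g=9$.
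\end{thm}

Nothing is assumed about $\pi'$. The strategy comes from the \'etale case. There Welters \cite{we} recovered a general covering of large genus from the translates of the theta divisor that contain its singular locus, and Debarre (\cite{de1}, \cite{de2}) studied this locus for tetragonal and non-tetragonal curves. Our main tool is a vanishing theorem (Proposition \ref{vanishing}) which needs no genericity and allows the singular locus to be reducible or non-reduced. The example for $g=9$, given in the appendix, is a nodal version of Verra's example \cite{ve}.

In summary, Theorem \ref{A} together with \cite{no2} determines all the fibres of $\cP_{g,r}$ for $r\ge4$ and $g\ge2$. For $r=2$ our answer is not complete: we do not treat $g\le9$, and we do not decide when two special coverings have the same Prym variety.

\section{The tetragonal and the bigonal constructions}

From now on $r\in\{2,4\}$ and $g\ge2$. We write $K=\omega_C$, $\sigma$ for the involution of $D$, and $R=R_1+\dots+R_r$ for the ramification divisor. Let $t\in H^0(D,\pi^*\eta)$ be the anti-invariant section with divisor $R$, so that $t^2\in H^0(C,\eta^2)$ has divisor $B$. Objects attached to a second covering $\pi'$ carry a prime.

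The Abel--Prym curve $\Gamma\subset P$ is the image of $j:D\to P$, $j(p)=\cO_D(p-\sigma p)$. It generates $P$, and $j\circ\sigma=-j$. Suppose that $D$ is not hyperelliptic. Then $j(p)=j(q)$ only if $p=q$ or $p,q\in R$. Hence $(D,\sigma)$ is the normalization of $(\Gamma,-1)$. Moreover $0$ is the only point of $\Gamma$ with several branches, so no non-zero translation preserves $\Gamma$.

A \emph{lift} of a divisor $\Delta$ on $C$ is an effective divisor $Z$ on $D$ with $\pi_*Z=\Delta$. For a pencil $\ell$ on $C$, let $S_\ell$ be the curve of lifts of its members. Two lifts of a general member have the same \emph{parity} if they differ in an even number of points. The parity classes form a double covering of $\ell$. This covering is unramified at any member whose moving part avoids $B$, because $\pi$ has a section near that moving part.

Let $\ell$ be a pencil of degree $4$ with a member containing $B$. If $\ell$ has no base points, the parity covering has at most one branch point, so it splits. Thus $S_\ell=S_\ell^+\cup S_\ell^-$, where each half is $\sigma$-stable and of degree $8$ over $\ell$. If $r=4$ and $\ell$ has exactly one base point, then $S_\ell$ has degree $8$ over $\ell$. The parity covering then has at most two branch points, so its components are rational. We call $S_\ell^\pm$ in the first case, and $S_\ell$ in the second, the \emph{tetragonal transforms} of $\pi$.

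Now let $r=4$ and let $C$ be hyperelliptic, with involution $\iota$ and pencil $|H|$ of degree $2$. Let $x$ be a coordinate on $|H|=\PP^1$. The curve $S_H$ of lifts of $|H|$ is the bigonal transform of $\pi$ (\cite{pa}, \cite{do}). For $W=p+q\in S_H$, the product $w=t(p)t(q)$ lies in a fibre of $\Nm_{C/\PP^1}\eta=\cO_{\PP^1}(2)$. This gives a finite map
\[
\kappa:S_H\longrightarrow E=\{w^2=\Nm_{C/\PP^1}(t^2)\}
\]
with general fibre $\{W,\sigma W\}$. The quartic form $\Nm(t^2)$ has at most double roots. So $E$ has arithmetic genus $1$, at worst nodes, and at most two components, and $dx/w$ generates $\omega_E$. For a finite double covering $\nu:E\to\PP^1$, let $T_\nu\subset S_H^{(2)}$ be the closure of the set of pairs $W_1+W_2$ such that $\kappa(W_1)+\kappa(W_2)$ is a general fibre of $\nu$. It has degree $4$ over $\PP^1$ and maps to $D^{(4)}$. We call it a \emph{double bigonal transform} of $\pi$; for smooth $E$ this is the construction used in \cite{no2}.

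\begin{defn}
A covering $\pi'\in\cR_{g,r}$ is obtained from $\pi\in\cR_{g,r}$ by the \emph{tetragonal} (resp.\ \emph{double bigonal}) \emph{construction} if $(D',\sigma')$ is the normalization of a $\sigma$-stable irreducible component of a tetragonal (resp.\ double bigonal) transform of $\pi$.
\end{defn}

For general data these constructions are known to preserve the Prym variety. We need this for all data, so we give a proof.

Let $T$ be a smooth projective curve, possibly disconnected. A morphism $T\to\Pic^d(D)$ induces a homomorphism $u:JT\to JD$, with dual $v:JD\to JT$. The \emph{degree} of $T$, by which we mean the degree of the pull-back of $\Theta_D$, is the trace of $uv$ on $T_0JD$. Indeed, both are equal to $\sum\|u^*\omega_i\|^2$ for an orthonormal basis $(\omega_i)$ of $H^0(\omega_D)$. For the map $j$ we have $uv=2(1-\sigma)$, so the degree is $4n$. If $T$ parametrizes effective divisors, $v$ is induced by the correspondence $p\mapsto\sum_{Z\ni p}[Z]$, fixed parts being ignored.

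\begin{lem}\label{degree}
For the normalization of a tetragonal or double bigonal transform, $uv=2(1-\sigma)$ and the degree is $4n$. For the normalization of $S_H$, $uv=1-\sigma$ and the degree is $2n$.
\end{lem}

\begin{proof}
We add up the divisors containing a general point $p$, modulo constant classes. Let $p+p_2+\dots+p_d$ be a lift of the moving part of a member of the pencil. For a tetragonal transform the sum is $4p+2\sum_{i\ge2}(p_i+\sigma p_i)\equiv 2(p-\sigma p)$. For $S_H$ it is $2p+p_2+\sigma p_2\equiv p-\sigma p$. For $T_\nu$, each $W_1\ni p$ can be completed in two ways, by $W_2$ and by $\sigma W_2$, and $W_2+\sigma W_2\in|\pi^*H|$. So the sum is twice that for $S_H$.
\end{proof}

\begin{prop}\label{converse}
If $\pi'$ is obtained from $\pi$ by either construction, then $(P',\Xi')\cong(P,\Xi)$.
\end{prop}

\begin{proof}
Let $T\supset D'$ be the normalization of the whole transform, and $h:T\to\PP^1$ the natural map. Let $y\in C$. In the tetragonal case the divisor $v(\pi^*y)$ is the fibre of $h$ over the member whose moving part contains $y$. In the other case it is $h^*(\nu(e)+\nu(\bar e))$, where $e,\bar e\in E$ lie over the image of $y$ in $|H|$; note that $e=\bar e$ if $y\in B$. These equalities of divisors are clear for general $y$, and hold for all $y$ by continuity. They show that $v(\pi^*JC)=0$. Taking $y\in B$ and dividing by two, they also show that $v(R_i-R_k)=0$, provided neither point lies over a base point of the pencil.

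Every $\sigma$-invariant class contains an invariant divisor, and $R\in|\pi^*\eta|$. So $\Ker(1-\sigma)$ is generated by $\pi^*JC$ and the differences of any $r-1$ of the points $R_i$. Hence $v=\psi\circ(1-\sigma)$ for a homomorphism $\psi:P\to JT$. Its image lies in $(1-\sigma)JT$, since $v$ commutes with $\sigma$ and $v(JD)=v(P)$.

We claim that $(1-\sigma)JT=P'$. In the double bigonal case $T/\sigma$ has degree $2$ over $\PP^1$ and contains $C'$, so $T=D'$. In the tetragonal case, the composite correspondence sends a general $Z\in T$ to $\sum |Z\cap Z'|\,[Z']$, where $Z'$ runs through the fibre of $h$ containing $Z$ and only moving points are counted. This equals $2([Z]-[\sigma Z])$ plus a combination of full parity classes. The parity covering has rational components, so $vu=2(1-\sigma)$ on $JT$. Since $u(JT)\subset P$, we get $\dim(1-\sigma)JT\le n$. This abelian variety contains $P'$, which proves the claim.

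Finally $uv=(1-\sigma)^2$ says that $\psi^*\Xi'$ and $\Xi$ have the same pull-back to $JD$, so they are the same polarization. As $\Xi$ and $\Xi'$ have the same type, $\psi:P\to P'$ is an isogeny of degree one.
\end{proof}

\begin{lem}\label{recognize}
Let $\pi,\pi'\in\cR_{g,r}$ have the same Prym variety, with $D'$ not hyperelliptic. If $\Gamma'$ is a translate of the image of a component $T_0$ of a tetragonal or double bigonal transform of $\pi$, then $\pi'$ is obtained from $\pi$ by the corresponding construction.
\end{lem}

\begin{proof}
Both $\Gamma'$ and the whole transform have degree $4n$. So $T_0\to\Gamma'$ is birational and all the other components are contracted. In particular $\sigma T_0=T_0$. The class of $Z+\sigma Z$ is constant, so $\sigma$ acts on $\Gamma'$ by $z\mapsto c-z$ for some $c$. Then translation by $c$ preserves $\Gamma'$, whence $c=0$ and $\sigma$ induces $\sigma'$.
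\end{proof}

\section{A constructive Torelli Theorem for $r=4$}

In this section $r=4$. By Proposition \ref{converse}, Theorem \ref{A} follows from the next statement.

\begin{thm}\label{four}
Let $\pi\ne\pi'$ in $\cR_{g,4}$ have the same polarized Prym variety. Then $D$ and $D'$ are not both hyperelliptic. If $D'$ is not hyperelliptic, $\pi'$ is obtained from $\pi$ by the tetragonal or the double bigonal construction.
\end{thm}

We shall attach to $(P,\Xi)$ a closed subset $Y$ with a field of directions, compute both in terms of $\pi$, and then locate $\Gamma'$ inside $Y$.

Fix $A\in\Pic^g(C)$ with $A^2=K\eta$. Put $\Theta_D=\{z\in JD\mid h^0(z\otimes\pi^*A)>0\}$, and let $\Xi$ now denote the line bundle $\cO_P(\Theta_D)$. For $z\in P$, the rank two bundle $\cE_z=A\otimes\pi_*z$ has determinant $K$. For any rank two bundle $\cE$ with determinant $K$, let $\theta(\cE)=\{\alpha\in JC\mid h^0(\cE\otimes\alpha)>0\}$, with its determinantal structure. We use three known facts.

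\begin{enumerate}
\item[(i)] $\theta(\cE)$ is a divisor, belonging to $|2\Theta_C|$, if and only if $\cE$ is semistable \cite[Proposition 1.6.2]{ra}.
\item[(ii)] The pull-back of $\Theta_D$ to $P\times JC$ is the divisor of a section $\vartheta$ of $\Xi\boxtimes\cO(2\Theta_C)$, which identifies $H^0(P,\Xi)^*$ with $H^0(JC,2\Theta_C)$. So the map defined by $|\Xi|$ is $z\mapsto\theta(\cE_z)$ (\cite[p.~334]{mu}, \cite[Section 1]{no}).
\item[(iii)] For semistable bundles, $\theta(\cE_1)=\theta(\cE_2)$ if and only if $\cE_1$ is S-equivalent to $\cE_2$ or, when $C$ is hyperelliptic, to $\iota^*\cE_2$. This is due to Narasimhan--Ramanan, Desale--Ramanan, Beauville, Brivio--Verra and van Geemen--Izadi; see \cite[Section 3]{be3}.
\end{enumerate}

A line subbundle $M\subset\cE_z$ of degree at least $g$ gives a non-zero map $\pi^*M\to z\otimes\pi^*A$, which must be an isomorphism. Hence the base locus of $|\Xi|$ is the finite group $Bs=\pi^*JC[2]$, the kernel of the polarization. It follows that $\Xi$ is the only line bundle in its class with a base point at the origin. Therefore the set
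\[
Y=\bigcap\ \{\text{divisors in $|\Xi|$ which are singular at }0\}
\]
depends only on the polarized abelian variety.

We identify $T_0P$ with $H^1(\eta^{-1})=H^0(K\eta)^*$, a section $\omega$ of $K\eta$ corresponding to the form $\omega/t$ on $D$. Differentiation at $0$ gives a linear map $\partial:T_0P\to H^0(\Xi)^*$. A non-zero $e\in T_0P$ also defines a non-split extension
\[
0\longrightarrow A\eta^{-1}\longrightarrow\cE(e)\longrightarrow A\longrightarrow0,
\]
and $\cE(e)$ is semistable. Such extension spaces in $|2\Theta_C|$ were studied by Bertram \cite{ber}; see also \cite{nr}.

\begin{lem}\label{derivative}
For $e\neq0$, the section $\partial e\in H^0(JC,2\Theta_C)$ is non-zero and has divisor $\theta(\cE(e))$.
\end{lem}

\begin{proof}
For general $\alpha$, the spaces $H^0(A\alpha)$ and $H^0(A\alpha^{-1})$ are spanned by single sections $s_1,s_2$, and $H^0(A\eta^{-1}\alpha)=0$. So $\pi^*\alpha$ is a smooth point of $\Theta_D$ with conormal vector $s_1s_2/t$, and $(\partial e)(\alpha)$ is a non-zero multiple of $\langle e,s_1s_2\rangle$. This number is also the coboundary map of the extension $\cE(e)\otimes\alpha$. By (i) it is non-zero for general $\alpha$, so $\partial e\ne0$.

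Let $(e_{ik})$ be a cocycle for $e$, and let $z(s)\in P$ have transition functions $\exp(se_{ik}t)$. In terms of $\pi_*\cO_D=\cO_C\oplus\eta^{-1}$, the transition matrices of $\pi_*z(s)$ are
\[
\begin{pmatrix}1& se_{ik}t^2\\ se_{ik}&1\end{pmatrix}+O(s^2).
\]
Conjugating by $\operatorname{diag}(1,s^{-1})$ and twisting by $A$, we obtain a holomorphic family of bundles equal to $\cE_{z(s)}$ for $s\ne0$ and to $\cE(e)$ for $s=0$. Thus $\theta(\cE(e))=\lim\theta(\cE_{z(s)})$, which is the divisor of $\partial e$.
\end{proof}

So $Y\setminus Bs$ is the preimage of the linear space $\PP(\partial T_0P)$, and we get a morphism
\[
\varphi:Y\setminus Bs\longrightarrow\PP(T_0P),\qquad \varphi(z)=[e]\iff\theta(\cE_z)=\theta(\cE(e)),
\]
which again depends only on $(P,\Xi)$. For $M\in\Pic^2(C)$ put
\[
\Lambda_M=\{z\in P\mid h^0(z\otimes\pi^*M)>0\}=\{z\in P\mid AM^{-1}\text{ is a subsheaf of }\cE_z\}.
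\]
This is the set of bundles $\cO_D(Z)\otimes\pi^*M^{-1}$ with $Z$ a lift of a member of $|M^2|$.

\begin{prop}\label{Y}
If $C$ is not hyperelliptic, then $Y=Bs\cup\Gamma\cup\Lambda_\eta$. If $C$ is hyperelliptic, then $Y=Bs\cup\Gamma\cup\Lambda_\eta\cup\Lambda_H$.
\end{prop}

\begin{proof}
For $y\in C$ let $e_y\in H^0(K\eta)^*$ be evaluation at $y$. It spans the kernel of $H^1(\eta^{-1})\to H^1(\eta^{-1}(y))$. A subbundle of degree $g-1$ of $\cE(e)$ maps non-trivially to $A$, so it is some $A(-y)$. Hence $\cE(e)$ is strictly semistable exactly when $[e]=[e_y]$ for some $y$, and then it is S-equivalent to $A(-y)\oplus A\eta^{-1}(y)$. In the hyperelliptic case $\iota^*$ exchanges these two summands, and $\iota^*(A\eta^{-1})=AH^{-1}$.

Let $z\notin Bs$. If $z\in\Lambda_\eta$, then $A\eta^{-1}$ or some $A\eta^{-1}(y)$ is a subbundle of $\cE_z$. So $\cE_z$ is S-equivalent to some $\cE(e)$, and $z\in Y$. If $z\in\Lambda_H$, the same argument applies to $\iota^*\cE_z$. If $z=j(p)$ and $y=\pi(p)$, then $z(\pi^*y)$ is effective, so $A(-y)\subset\cE_z$. Thus $z\in Y$ and
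\begin{equation}\label{phij}
\varphi(j(p))=[e_{\pi(p)}].
\end{equation}

Conversely, let $z\in Y\setminus Bs$ and apply (iii). If $\cE_z$ is stable, it is isomorphic to some $\cE(e)$ or $\iota^*\cE(e)$, so $z$ lies in $\Lambda_\eta$ or $\Lambda_H$. Otherwise $\cE_z$ contains some $A\eta^{-1}(y)$ or some $A(-y)$. In the first case $z\in\Lambda_\eta$. In the second, $z(\pi^*y)=\cO_D(p+q)$ with $\pi(p)+\pi(q)\sim2y$. If $C$ is hyperelliptic, this gives $z\in\Lambda_H$. If not, $\pi(p)=\pi(q)=y$, and $z=j(p)$ because $z\neq0$.
\end{proof}

We call an irreducible curve in $Y$ \emph{characteristic} if its tangent direction at a general point $z$ is $\varphi(z)$. The derivative of $j$ at $p$ is $\omega\mapsto2(\omega/t)(p)$, so \eqref{phij} shows that $\Gamma$ is characteristic.

\begin{lem}\label{ode}
Two characteristic curves which meet outside $Bs$ are equal.
\end{lem}

\begin{proof}
Let $z\notin Bs$ be a common point. Trivialize $\Xi$ near $z$, and compose the evaluation map to $H^0(\Xi)^*$ with a left inverse of $\partial$. This gives a holomorphic vector field on a neighbourhood of $z$ in $P$, which is non-zero and has direction $\varphi$ at the points of $Y$. Choose coordinates in which it is $\partial/\partial z_1$. Then $z_2,\dots,z_n$ are constant on each branch at $z$ of a characteristic curve. So both curves contain the germ of the $z_1$-axis.
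\end{proof}

\begin{prop}\label{char}
Let $T_0$ be a component of $S_\ell$, where $\ell\subset|\eta^2|$ is any pencil containing $B$, or a component of some $T_\nu$. If the image of $T_0$ in $\Lambda_\eta$, resp.\ $\Lambda_H$, is not contained in $Bs$, then it is a characteristic curve.
\end{prop}

\begin{proof}
Let $M\in\Pic^2(C)$, let $f\in H^0(M^2)$ have reduced divisor, and let $Z$ be a lift of that divisor. The map $s\mapsto f(s-\sigma^*s)/2t$ gives an extension
\[
0\longrightarrow\cO_C\longrightarrow\pi_*\cO_D(Z)\longrightarrow M^2\eta^{-1}\longrightarrow0 .
\]
Away from the zeros of $f$ it is split by multiplication by $t/f$. Near $\pi(p)$, for $p\in Z$, it is split by $(t+t(p))/f$, in a local trivialization of $\eta$. So its class is, up to sign, the functional
\begin{equation}\label{class}
\omega\longmapsto\sum_{p\in Z}\Res_p\frac{t\,\omega}f,\qquad\omega\in H^0(KM^2\eta^{-1}).
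\end{equation}
Points of $R$ contribute nothing to the sum.

Take $M=\eta$ and a general $Z\in T_0$, with image $z\notin Bs$. Then \eqref{class} is non-zero and represents $\varphi(z)$. Move $f$ to $f-\epsilon t^2$ inside $\ell$. In a local coordinate, each moving zero $\pi(p)$ has velocity $t(p)^2/f'(\pi(p))$. Pairing these velocities with $\omega/t$ gives exactly \eqref{class}. So $\varphi(z)$ is the tangent direction to the image of $T_0$.

Now take $M=H$ and a general $W_1+W_2\in T_0\subset T_\nu$, with image $z\notin Bs$. Write $W_i=p_i+q_i$ and $\kappa(W_i)=(x_i,w_i)$. If $x_1=x_2$, then $W_1+W_2$ has the form $2p+\pi^*(\iota\pi(p))$, and the image of $T_0$ is $\Gamma$. Otherwise we use $f=(x-x_1)(x-x_2)$. The bundle $\iota^*\cE_z$ is an extension of $A$ by $A\eta^{-1}$. Hence $\varphi(z)$ is represented by the functional on $H^0(K\eta)$ obtained by applying \eqref{class} to $\iota^*\omega$. Write $\omega/t=a\,dx$, with $a$ a rational function on $D$. The value is then
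\[
\sum_{i=1}^2\frac{w_i}{f'(x_i)}\bigl(a(p_i)+a(q_i)\bigr),\qquad\text{where } f'(x_1)=-f'(x_2).
\]
On the other hand, the tangent vector to the image of $T_0$ sends $\omega$ to $\sum_i(a(p_i)+a(q_i))\,dx_i$. The trace of $dx/w$ under $\nu$ is a regular form on $\PP^1$, so $dx_1/w_1+dx_2/w_2=0$. The two functionals are therefore proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Suppose first that $D$ is hyperelliptic, with involution $\iota_D$. Then $\sigma$ induces an involution of $D/\iota_D=\PP^1$, and $R$ is the preimage of its two fixed points. It follows that $C$ is hyperelliptic, that $\eta=H$, and that $\tau=\sigma\iota_D$ has no fixed points. So $G=D/\tau$ has genus $g+1$. Pull-back gives an isogeny $JG\to P$, under which $\Xi$ becomes $2\Theta_G$. Its kernel is generated by the point $\varepsilon$ of order two that defines $D\to G$.

The components of $S_H$ are $\{p+\iota_Dp\}$ and $\{p+\tau p\}$. By Proposition \ref{Y}, the only surface in $Y$ is the image of $G^{(2)}$. It is birational to $G^{(2)}$, because $W_2(G)$ is a summand of the theta divisor and so is not invariant under $\varepsilon$. The Albanese variety of a desingularization of this surface thus recovers $JG\to P$. By Torelli's theorem we recover $(G,\varepsilon)$, hence $D$, $\tau$ and $\sigma=\tau\iota_D$. This proves the first assertion.

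Now let $\pi$ be arbitrary and let $D'$ be non-hyperelliptic. Then $\Gamma'$ is a characteristic curve of degree $4n$ which generates $P$. If $\Gamma'=\Gamma$, then $j$ is birational for degree reasons and $\pi=\pi'$. By Proposition \ref{Y} two cases remain.

\emph{Case 1: $\Gamma'\subset\Lambda_\eta$.} Choose $z=\cO_D(Z)\otimes\pi^*\eta^{-1}\in\Gamma'\setminus Bs$. Then $Z\ne R$, so $\pi_*Z$ and $B$ span a pencil $\ell$. The curve $S_\ell$ is finite and flat over $\ell$, so it has a one-dimensional component $T_0$ through $Z$. By Proposition \ref{char} and Lemma \ref{ode}, the image of $T_0$ is $\Gamma'$. If $\ell$ had two base points, $S_\ell$ would be a translate of $S_H$, whose degree is only $2n$. So $T_0$ lies in a tetragonal transform, and Lemma \ref{recognize} applies.

\emph{Case 2: $C$ is hyperelliptic, $\eta\ne H$ and $\Gamma'\subset\Lambda_H$.} Write a general $z\in\Gamma'$ as $\cO_D(W_1+W_2)\otimes\pi^*H^{-1}$, with $W_i\in S_H$. Both points $\kappa(W_i)$ are smooth on $E$. Otherwise $\Gamma'$ would lie in one of finitely many translates of the image of $S_H$, which the degree forbids.

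If $E$ is reducible, the two points lie on different components. Indeed, the part of $S_H$ over one component is $\{p+\tau p\}$ for an involution $\tau$ lifting $\iota$. If both points were on that component, a translate of $\Gamma'$ would lie in $(1+\tau)JD$. Then $\tau=1$ on $P$ and $\tau=-1$ on $\pi^*JC$, so $\sigma\tau=-1$ on $JD$. This would make $D$ hyperelliptic and $\eta=H$.

Hence $\kappa(W_1)+\kappa(W_2)$ is a fibre of a finite double covering $\nu:E\to\PP^1$. Since $\kappa$ is open over the smooth locus of $E$, the point $W_1+W_2$ lies on a component of $T_\nu$. As before, the image of this component is $\Gamma'$, and Lemma \ref{recognize} applies.
\end{proof}

\begin{cor}\label{three}
Let $C$ be non-hyperelliptic with $h^0(\eta^2)\le2$; this inequality is automatic for $g\ge4$. Then the fibre of $\cP_{g,4}$ through $\pi$ has at most three points. It has at most two if $|\eta^2|$ is a pencil with a base point, and only one if $h^0(\eta^2)=1$.
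\end{cor}

\begin{proof}
Here $\dim Y=1$, so by the proof above no covering in the fibre has $D'$ hyperelliptic. The only pencil available is $|\eta^2|$, and each transform gives at most one covering.
\end{proof}

\section{Case $r=2$}

Now $r=2$ and $\dim P=g\ge10$. Glueing the two points of $R$ and the two points of $B$ gives a covering $\pi:\tilde X\to X$ of nodal curves. We recall its properties from \cite[Sections 1 and 3]{be1}. The line bundles $L$ on $\tilde X$ with $\Nm L=\omega_X$ form two components, distinguished by the parity of $h^0(L)$. Twisting by $\cO(p-\sigma p)$, for a smooth point $p$, exchanges the components. Pull-back to $D$ identifies the even component with a translate of $P$, and we denote it by $P$ too. On it, the determinantal locus $h^0(L)>0$ is twice a reduced divisor $\Theta$. This divisor defines a principal polarization, and $\Xi\equiv2\Theta$.

Let $\cL$ be a Poincar\'e bundle on $\tilde X\times P$, normalized so that the bundles $\xi_p=\cL|_{\{p\}\times P}$ lie in $\Pic^0(P)$. Under the isomorphism $\Pic^0(P)\cong P$ given by $\Theta$, the map $p\mapsto\xi_p$ is the Abel--Prym map, up to sign and translation. Put $F=R^1\mathrm{pr}_{2*}\cL$.

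We use the Pfaffian structure of $F$, which is due to Mumford \cite{mu0}. Take a $\sigma$-invariant effective divisor $N$ of large degree in the smooth locus of $\tilde X$. The form $\sum_{p\in N}\Res_p(s_1\,\sigma^*s_2)$ on $H^0(L(N)|_{2N})$ is symmetric and non-degenerate. The subspaces $H^0(L(N))$ and $H^0(L|_N)$ are Lagrangian of even dimension, and they meet in $H^0(L)$. So locally on $P$ they have a common Lagrangian complement, and one is the graph of a skew-symmetric map on the other. After splitting off an invertible block we obtain the following description.

Near a point $L$ with $h^0(L)=2k$, the sheaf $F$ is the cokernel of a skew-symmetric $2k\times2k$ matrix $\Psi$ vanishing at $L$. Its Pfaffian $\theta$ is an equation of $\Theta$. Its linear part is given by cup product, so it is dual to
\[
\beta:\wedge^2H^0(L)\longrightarrow H^0(\omega_{\tilde X})^-=T_0^*P,\qquad s_1\wedge s_2\longmapsto s_1\,\sigma^*s_2-s_2\,\sigma^*s_1 .
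\]
Let $I$ be the ideal generated by the Pfaffians of size $2k-2$. It is globally defined, because $\theta I$ is the first Fitting ideal of $F$. Its zero set is $V=\{h^0\ge4\}\subset\Sing\Theta$. On $\Theta\setminus V$ the sheaf $F$ is locally free of rank two.

Let $\Ex\subset\Theta$ be the closed set of \emph{exceptional} points, those where $\Ker\beta$ contains a non-zero decomposable vector. Equivalently, $L$ has two independent sections whose quotient is $\sigma$-invariant. Then $\Sing\Theta=V\cup\Ex$. Outside $\Ex$, the rank of $\beta$ exceeds the dimension $4k-4$ of the Grassmannian of pencils in $H^0(L)$. Hence
\begin{equation}\label{strata}
\dim(V\setminus\Ex)\le g-5,\qquad\dim(\{h^0\ge6\}\setminus\Ex)\le g-9 .
\end{equation}

We begin by bounding $\Ex$. In the next statement and its proof, line bundles on $C$ are written additively.

\begin{prop}\label{ex}
Let $\pi$ be non-special. Then $C$ has no $g^3_8$, and $\dim\Ex\le g-6$. Every component of $\Ex$ of dimension $g-6$ is the closure of a family of bundles $\pi^*M(Z)$ of the following kind. The bundle $M$ is fixed and defines a morphism $X\to\PP^1$ of degree $4$. The system $|K+B-2M|$ on $C$ has dimension $g-6$. The divisors $Z$ avoid $R$ and are dense in a component of the variety of lifts of this system.
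\end{prop}

\begin{proof}
The Clifford index of $C$ is at least $2$. A $g^3_8$ would either be birational, giving $g\le9$ by Castelnuovo's bound, or make $C$ hyperelliptic or bielliptic. We use three more facts.

(a) Line bundles with $h^0\ge2$, $h^1\ge3$ and Clifford index $\gamma$ depend on at most $\gamma-2$ parameters. For $h^0=2$ this is the Martens--Mumford theorem \cite[IV.5]{acgh}. The general case follows by subtracting $h^0-2$ variable points.

(b) Fix a line bundle $Q$ and $1\le k<g$. The variety $\{M\mid Q-2M\in W_k\}$ is irreducible of dimension $k$, being the image of a connected \'etale covering of $C^{(k)}$. If $\deg M\le g-1$, its general member is not effective. Indeed, no translate of the theta divisor contains $JC[2]$: the pull-backs by $2_{JC}$ of its translates by $JC[2]$ span a complete linear system without base points.

(c) Suppose that $M$ is general in an irreducible $m$-dimensional family of line bundles, each defining a morphism $C\to\PP^1$. Then $m\le h^0(2M)-3$, since $H^0(2M)$ is the tangent space to the space of morphisms. If these morphisms send $B$ to one point, the same argument gives $m\le h^0(2M-B)-2$.

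Let $L\in\Ex$. The quotient of the two sections is a morphism $C\to\PP^1$, defined by a line bundle $M$ of degree $d\ge4$. If both sections vanish at the node, put $\epsilon=1$. Otherwise put $\epsilon=0$; then the morphism descends to $X$, and $L=\pi^*M(Z)$ with $Z$ disjoint from the node. In both cases the pull-back of $L$ to $D$ is $\pi^*M(Z+\epsilon R)$, where $Z$ is a lift of a member of $|N|$, with
\[
N=K+(1-\epsilon)B-2M .
\]
Consider an irreducible family of such data with $d$, $\epsilon$ and $\rho=\dim|N|$ constant, in which $M$ depends on $m$ parameters. Its image in $\Ex$ has dimension at most $m+\rho$, so assume $m+\rho\ge g-6$. Let $2c$ be the Clifford index of $N$. Riemann--Roch and (c) give
\[
\rho=g-d-\epsilon-c,\qquad h^1(N)=d+\epsilon-c\ge2,\qquad m\le d-c-2 .
\]
Hence either $c\le1$, or $c=2$, $\epsilon=0$ and $m=d-4$.

If $\rho=0$, then $4\le g-6\le m\le\deg N=2c\le4$, which contradicts (b). So $\rho\ge1$ and $c\ge1$. If $c=1$, then $m=0$ by (a), so $d+\epsilon\le5$. Then $K-N$ (if $d+\epsilon=5$) or $2M$ (if $d+\epsilon=4$) gives a $g^3_8$. Thus $c=2$. The case $d=4$ is the one in the statement. If $d\ge5$, then (a) gives $m\le2$, so $d=5$ or $6$. We exclude these by arguments of the kind used for Keem's theorem (see \cite[Chapter IV]{acgh}).

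\emph{The case $d=5$, $m=1$.} Take four general pencils $U_i\subset H^0(M_i)$ in the family. Since $5$ is prime, each of them separates the points of a general member of any other. So such a member of $U_k$ imposes at least $k$ conditions on the product $U_1\cdots U_k$. Hence $\dim U_1\cdots U_4\ge2+2+3+4=11$. As $B$ imposes one condition on this space, $\sum M_i-B$ has degree $18$ and $h^0\ge10$. It is special, and by Clifford's theorem it equals $K$. This is impossible, since $M_1$ moves.

\emph{The case $d=6$, $m=2$.} First, $C$ is not a double covering of a curve of genus $2$. If it were, the Castelnuovo--Severi inequality would show that our pencils are pulled back from general pencils of degree $3$ on that curve. These identify the two points of $B$ only if $B$ is a fibre.

Let $G=2M-B$ and $s=3$ if $g\ge11$, and let $G=N$ and $s=2$ if $g=10$. Then $|G|$ is a $g^s_{2s+4}$ depending on two parameters. Let $b$ be the number of its base points; thus $b\le1$ if $s=3$, and $b\le2$ if $s=2$. Its moving part $G_0$ depends on at least $2-b$ parameters. If $|G_0|$ is not birational, the only possibilities not yet excluded have $s=2$ and $b=0$: a double covering of a smooth quartic, or a fourfold covering of a conic. There are finitely many of these, so $|G_0|$ is birational. Subtracting $s-1$ general points, we get base point free pencils depending on at least $s+1-b$ parameters. By (c),
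\[
h^0(2G_0)\ge3s+2-b .
\]
If $s=3$, then $2G_0$ is special and Clifford's theorem gives $2G_0=K$, although $G_0$ moves. If $s=2$, then $K-2G_0$ has degree $2+2b$ and $h^0\ge1+b$. For $b=0$ this contradicts (b), applied to $G$. For $b=1$ it gives infinitely many $g^1_4$, against (a). For $b=2$, the bundle $G_0$ is rigid by (a), and $K+B-G_0-2M\in W_2$ contradicts (b).
\end{proof}

From now on $P$ is the Prym variety of a non-special covering, so $\dim\Sing\Theta\le g-5$. The next proposition uses only this bound. It therefore applies to \emph{every} covering with Prym variety $P$.

\begin{prop}\label{vanishing}
Let $\Sigma=\{\xi_p^{-1}\xi_q^{-1}\mid p,q\in\tilde X\}\subset\Pic^0(P)$, which is a translate of $\Gamma+\Gamma$.
\begin{enumerate}
\item There are a line bundle $\cD$ on $P$, algebraically equivalent to $\cO(\Theta)$, and a surjection $\lambda:\wedge^2F\to I\cdot\cD|_\Theta$ which is an isomorphism outside $V$.
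\item The sheaf $\wedge^2F$ has projective dimension at most $5$ over $\cO_P$.
\item If $\xi\in\Pic^0(P)\setminus\Sigma$, then $H^0(\wedge^2F\otimes\xi)=0$.
\item For general $\xi\in\Sigma$, the sheaf $I\cdot\cD|_\Theta\otimes\xi$ has a non-zero section.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Locally, the Pfaffian adjoint of $\Psi$ defines a map $\wedge^2F\to\cO_\Theta$ with image $I\cO_\Theta$, which is bijective outside $V$. Two such maps differ by a unit outside $V$, and this unit extends because the hypersurface $\Theta$ is normal. So they glue to a map into a line bundle on $\Theta$. By the Lefschetz theorem $\Pic(P)\cong\Pic(\Theta)$ \cite[Example 3.1.25]{la}, this line bundle is the restriction of some $\cD$. Relative duality and $L\otimes\sigma^*L=\omega_{\tilde X}$ show that $\mathcal Ext^1(F,\cO_P)$ is a twist of $F$ by an element of $\Pic^0(P)$. On $\Theta\setminus V$ this sheaf is $F^*(\Theta)$. Taking determinants gives $\cD^2\equiv\cO(2\Theta)$, hence $\cD\equiv\cO(\Theta)$.

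(2) Let $G=F\otimes^{\mathbf L}_{\cO_P}F$, and write $G=G^+\oplus G^-$ according to the exchange of the factors. Locally $G^\pm$ is a complex of free modules in degrees $-2,-1,0$, with cohomology only in degrees $-1$ and $0$. We have $\mathcal H^0(G^+)=\Sym^2F$ and $\mathcal H^0(G^-)=\wedge^2F$.

The sheaf $\mathcal H^{-1}(G)$ is locally the kernel of $\Psi:F^{2k}\to F^{2k}$. As $F$ is Cohen--Macaulay, this kernel has depth at least $2$ along $V$. So it is determined by its restriction to $\Theta\setminus V$. There it equals $F\otimes F\otimes\Tor_1(\cO_\Theta,\cO_\Theta)$, and the exchange acts by $-1$ on the last factor $\cO_\Theta(-\Theta)$. Thus $\mathcal H^{-1}(G^+)=\cD(-\Theta)|_\Theta$, and we have an exact triangle
\begin{equation}\label{plus}
\cD(-\Theta)|_\Theta[1]\longrightarrow G^+\longrightarrow\Sym^2F .
\end{equation}
It shows that $\Sym^2F$ has projective dimension at most $3$. Since $V$ has codimension at least $5$ in $P$, the sheaf $\Sym^2F$ has depth at least $2$ along $V$. So the isomorphism $\mathcal H^{-1}(G^-)\cong(\Sym^2F)(-\Theta)$ extends across $V$, and we get a second triangle
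\begin{equation}\label{minus}
(\Sym^2F)(-\Theta)[1]\longrightarrow G^-\longrightarrow\wedge^2F .
\end{equation}
This proves (2).

(3) We have $R\,\mathrm{pr}_{2*}\cL=F[-1]$. Let $\cL_1,\cL_2$ be the two pull-backs of $\cL$ to $\tilde X\times\tilde X\times P$. For a line bundle $Q$ on $P$, the K\"unneth formula gives
\[
\mathbb H^i(P,G\otimes Q)=H^{i+2}(\tilde X\times\tilde X\times P,\ \cL_1\otimes\cL_2\otimes Q).
\]
We push forward to $\tilde X\times\tilde X$. If $Q=\xi\notin\Sigma$, the restriction to every fibre is a non-trivial element of $\Pic^0(P)$, so all these groups vanish. If $Q=\xi(-\Theta)$, only the direct image of degree $g$ is non-zero, so they vanish for $i<g-2$. Hence \eqref{minus} and \eqref{plus} give injections
\[
H^0(\wedge^2F\otimes\xi)\hookrightarrow H^2(\Sym^2F\otimes\xi(-\Theta))\hookrightarrow H^4(\Theta,\cD\otimes\xi(-2\Theta)).
\]
The last group is zero, because $\cD\otimes\xi(-2\Theta)$ is anti-ample on $P$ and $g\ge6$.

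(4) For a smooth point $p$, the coboundary associated with $\cL\subset\cL(p)$ is a map $e_p:\xi_p\to F$. At $L\in\Theta$ the fibre of $F$ is $H^0(\sigma^*L)^*$, and $e_p$ is evaluation at $p$. So for general $p,q$, the section $\lambda(e_p\wedge e_q)$ does not vanish at a given point of $\Theta\setminus V$.
\end{proof}

We say that a point of $\Theta$ is \emph{mild} if it is a double point whose Hessian has rank at least $5$. At a point with $h^0(L)=4$, the Hessian is the pull-back of the Pl\"ucker quadric by the dual of $\beta$. Such a point is mild exactly when $\Ker\beta$ is zero or is spanned by an indecomposable vector, that is, when $L\notin\Ex$.

\begin{lem}\label{local}
Near a mild point of $V$, the ideal $I$ depends only on $\Theta$. If $U\subset P$ is open and all points of $V\cap U$ are mild, then the surjection $\lambda$ splits over $U$.
\end{lem}

\begin{proof}
At a mild point of $V$ the matrix $\Psi$ has size $4$. Write $\Psi=\sum f_i\varepsilon_i$ in a basis of $\wedge^2\mathbb C^4$ which is orthonormal for the Pfaffian. Then $\theta=\sum_{i=1}^6 f_i^2$ and $I=(f_1,\dots,f_6)$. If the Hessian has rank $6$, the $df_i$ are independent and $I$ is the Jacobian ideal of $\theta$.

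If the rank is $5$, we can choose the basis so that, at the point, $df_1,\dots,df_5$ are independent and $df_6=0$. Take five constant vector fields $\partial_k$ on whose span the Hessian is non-degenerate. The functions $\partial_k\theta=2\sum f_i\,\partial_kf_i$ lie in $I$ and define a smooth germ $S$. On $S$ these equations express $f_1,\dots,f_5$ as multiples of $f_6$, with coefficients vanishing at the point. So $I\cO_S=(f_6)$ and $\theta\cO_S=(f_6)^2$. Since $\cO_S$ is factorial, $\theta$ determines $I\cO_S$, and hence $I$.

The module $\wedge^2F$ is the quotient of $\wedge^2\cO^4$ by the submodule generated by $\mathfrak{gl}_4\cdot\Psi$. As $\mathfrak{gl}_4$ acts through $\mathfrak{so}_6\oplus\mathbb C$, the relations are $f_i\varepsilon_k-f_k\varepsilon_i$ and $\sum f_i\varepsilon_i$. Moreover $\lambda(\varepsilon_i)=f_i$ in a suitable trivialization. So $\Ker\lambda$ is the first Koszul homology of $f_1,\dots,f_6$.

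This homology is zero unless $f_6=\sum_{i\le5}c_if_i$, where the $c_i$ vanish at the point. In that case $V$ is locally smooth of codimension $5$, and $\Ker\lambda$ is the free $\cO_V$-module generated by $\varepsilon_6-\sum c_i\varepsilon_i$. It maps isomorphically onto a line subbundle of $\wedge^2F|_V$ which is non-isotropic for the wedge product. Orthogonal projection onto this subbundle is a retraction $\wedge^2F\to\Ker\lambda$. It is canonical, so it is defined over all of $U$.
\end{proof}

We also need a classical property of translation surfaces.

\begin{lem}\label{sum}
Let $\Gamma_0,\Gamma_1,\Gamma_2\subset P$ be irreducible curves, with $\Gamma_0-\Gamma_0$ generating $P$. If $\Gamma_1+\Gamma_2=\Gamma_0+\Gamma_0$, then $\Gamma_1$ is a translate of $\Gamma_0$.
\end{lem}

\begin{proof}
In the universal covering, parametrize the surface near a general point as $\gamma(s_1)+\gamma(s_2)$. Since $\Gamma_0$ is non-degenerate and $\dim P\ge4$, the four vectors $\gamma'(s_i),\gamma''(s_i)$ are independent. So the kernel of the second fundamental form is spanned by $\partial_{s_1}\cdot\partial_{s_2}$. The parametrization by $\Gamma_1\times\Gamma_2$ also has zero mixed derivative, so it defines the same pair of foliations. Hence a translate of $\Gamma_1$ shares a germ with $\Gamma_0$.
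\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
One implication is Proposition \ref{converse}, and the case $g=9$ is Proposition \ref{nine}. Let $\pi'$ have the same Prym variety as $\pi$, and identify the even components so that $\Theta'=\Theta$. The curve $D'$ is not hyperelliptic. Otherwise $P$ would be the Jacobian of the hyperelliptic curve $D'/\sigma'\iota_{D'}$, and $\Sing\Theta$ would have dimension $g-3$.

\emph{Case 1: $\dim(V'\cap\Ex)\le g-7$.} Let $U$ be the complement in $P$ of $V'\cap(\Ex\cup\{h^0\ge6\})$, where $\Ex$ and $h^0$ refer to $\pi$. By \eqref{strata}, $P\setminus U$ has codimension at least $7$. A point of $V'\cap U$ is singular on $\Theta$ and not exceptional, so it is a mild point of $V$. By Lemma \ref{local}, over $U$ we have $I\subset I'$, and $\lambda'$ splits.

Write $\cD=\cD'\otimes\zeta$ with $\zeta\in\Pic^0(P)$, and let $\xi\in\Sigma$ be general. The section given by Proposition \ref{vanishing}(4) lifts over $U$ to a non-zero section of $\wedge^2F'\otimes\zeta\xi$. By (2) this sheaf has depth at least $2$ along $P\setminus U$, so the section extends to $P$. By (3), $\zeta\xi\in\Sigma'$. Hence the irreducible surfaces $\Gamma+\Gamma$ and $\Gamma'+\Gamma'$ are translates of each other. By Lemma \ref{sum} so are $\Gamma$ and $\Gamma'$. Each has $0$ as its only point with two branches, so $\Gamma=\Gamma'$ and $\pi=\pi'$.

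\emph{Case 2: $V'$ contains a component $W$ of $\Ex$ of dimension $g-6$.} Let $M$ be as in Proposition \ref{ex}, and put $N=K(B)\otimes M^{-2}$ on $C$. Since $C$ has no $g^3_8$, we have $h^0(M^2)=3$. For the same reason the base divisor of $|N|$ has degree at most $1$: if it contained $x+y$, then $M^2(x+y-B)$ would be a $g^3_8$. It is disjoint from $B$.

The moving part of $|N|$ has degree at most $2g-8$ and dimension $g-6\ge4$. We claim that it is birational. If the associated map has degree at least $3$, then $g=10$ and $C$ is trigonal. If it has degree $2$, its image has degree at most $g-4$, hence genus at most $2$. As $\pi$ is non-special the genus is $2$, and then the image is smooth. But $h^0(N(-B))=h^0(N)-1$, so $B$ is a fibre, a contradiction.

Let $\Delta\in|N|$ be general, and consider the monodromy group acting on the points of $D$ over its moving part. We argue as in the uniform position theorem. The group is transitive on pairs $(p,q)$ with $\pi(p)\ne\pi(q)$, because $D\times D$ is irreducible. A general tangent hyperplane provides an element $(p\ q)(\sigma p\ \sigma q)$. So the group also contains $(p\ \sigma q)(\sigma p\ q)$, and hence $(p\ \sigma p)(q\ \sigma q)$, for all such pairs.

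Moreover $V'$ is stable under $\sigma^*$. Indeed $\sigma^*=\sigma'^*$ on $P$, since both have linear part $-1$ and preserve $\Theta$. This involution exchanges the two lifts of the base point, if there is one. We conclude that $V'\supset W\cup\sigma^*W$ contains $\pi^*M(Z)$ for \emph{all} lifts $Z$ of $\Delta$ for which this bundle lies in the even component.

We have $V'+\Gamma'+\Gamma'\subset\Theta$, because twisting by $\cO(p-\sigma'p+q-\sigma'q)$ lowers $h^0$ by at most $2$. Take $a\in\Gamma'+\Gamma'$ and put $L_0=a\otimes\pi^*M$ on $\tilde X$. Then $h^0(L_0(Z))>0$ for every lift $Z$ of $\Delta$. For one parity we have just proved this, and for the other $h^0$ is odd.

We claim that $h^0(L_0)>0$. If not, choose a maximal subdivisor of $\Delta$ having a lift $Z_0$ with $h^0(L_0(Z_0))=0$. It omits some point $\pi(p)\in\Delta$. There are then sections $s_1$ of $L_0(Z_0+p)$ and $s_2$ of $L_0(Z_0+\sigma p)$, with true poles at $p$ and $\sigma p$ respectively. Since $L_0\otimes\sigma^*L_0(\pi^*\Delta)=\omega_{\tilde X}$, the product $s_1\,\sigma^*s_2$ is a rational section of $\omega_{\tilde X}$ with a single simple pole. This contradicts the residue theorem.

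So on $D$ we have $a\otimes\pi^*M=\cO_D(Z)$ with $Z$ effective and $\pi_*Z\in|M^2|$. As $h^0(M^2)=3$, we can write $Z=Z_1+Z_2$ with $Z_i\in S_\ell$, where $\ell=|M|$. Therefore the irreducible surface $\Gamma'+\Gamma'$ is a translate of the sum of the images of two components of $S_\ell$. The pencil $\ell$ has no base points and has a member containing $B$. Lemmas \ref{sum} and \ref{recognize} now show that $\pi'$ is obtained from $\pi$ by the tetragonal construction.
\end{proof}

\begin{cor}
Let $g\ge10$ and let $\pi\in\cR_{g,2}$ be non-special. Then $\pi$ is determined by its Prym variety unless $C$ has a $g^1_4$ containing either a divisor $B+2x$, or divisors $B+x+y$ and $2x_1+2x_2$.
\end{cor}

\begin{proof}
A fixed point of $\sigma'$ gives a divisor $Z\in S_\ell$ with $Z=\sigma Z$. So $Z=R+\pi^*x$ or $Z=\pi^*(x_1+x_2)$.
\end{proof}

\begin{rem}
Izadi and Lange \cite{il} state that, for \'etale coverings, the tetragonal construction also preserves the Prym variety when $\PP^1$ is replaced by a curve of positive genus. We make no use of this. The proof of Proposition \ref{converse} breaks down in that setting, because $v$ no longer vanishes on $\pi^*JC$. By Theorems \ref{A} and \ref{B}, no further coincidences of Prym varieties arise in this way for the coverings to which they apply.
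\end{rem}

\appendix
\section{The case $g=9$ via nodal plane sextics}

Verra \cite{ve} used the two conic bundle structures of a divisor of bidegree $(2,2)$ in $\PP^2\times\PP^2$ to produce \'etale coverings of plane sextics with the same Prym variety. We adapt his construction.

\begin{prop}\label{nine}
There are two distinct coverings in $\cR_{9,2}$ with the same Prym variety, both satisfying $h^0(B+x+y)=1$ for all $x,y\in C$. In particular they are non-special and have no tetragonal transform.
\end{prop}

\begin{proof}
Fix two distinct points $a_1,a_2$ and a linear form $m$ on the first plane. Fix a point $c$ and linear forms $l_1,l_2$ on the second plane. Choose representatives so that $l_i(c)=m(a_i)\ne0$. For $k=1,2$, let $\mathcal F_k$ be the affine space of forms $\Phi$ of bidegree $(2,2)$ with
\[
\Phi(a_i,\cdot)=l_i^2\quad(i\le k),\qquad\Phi(\cdot,c)=m^2 .
\]
It is non-empty. Its direction is spanned by the products $q_1(x)q_2(y)$ of quadratic forms with $q_1(a_i)=0$ for $i\le k$ and $q_2(c)=0$.

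Let $\Phi\in\mathcal F_k$ be general. By Bertini's theorem, $\{\Phi=0\}$ is smooth outside the planes $\{a_i\}\times\PP^2$ and $\PP^2\times\{c\}$. It meets each of these planes in a line. At any point of such a line the two derivatives normal to the plane can be prescribed freely, so $\{\Phi=0\}$ is smooth there too. For $x\ne a_i$, the form $\Phi(x,\cdot)$ ranges over all quadratic forms with a given value at $c$, and among these the squares have codimension $3$. The analogous statement holds for $\Phi(\cdot,y)$ with $y\ne c$. So the two projections are conic bundles with exactly $k$ double lines and exactly one double line, respectively.

By \cite[Propositions 1.2 and 1.5, Theorem 2.1]{be2}, the discriminants are sextics whose only singularities are $k$ nodes and one node, respectively. They carry admissible double coverings, ramified exactly at the nodes, whose Prym varieties are both isomorphic to the intermediate Jacobian of $\{\Phi=0\}$. For $k=1$, normalizing gives two elements of $\cR_{9,2}$ with the same Prym variety. The two discriminants are different points of $\overline{\mathcal M}_{10}$ for general $\Phi\in\mathcal F_2\subset\mathcal F_1$. Hence the same holds for general $\Phi\in\mathcal F_1$, and the two coverings are distinct.

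Finally, each $C$ lies in the blow-up of $\PP^2$ at the node, and $B$ is the preimage of the node. The adjoint cubics separate the two points of $B$, so $h^0(B)=1$. The bundle $K(-B)$ is very ample, because the cubics singular at the node embed the blow-up. Therefore $h^0(B+x+y)=1$ for all $x,y$. On the other hand, every special covering has $h^0(B+x+y)\ge2$ for some $x,y$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BCV]{bcv} F. Bardelli, C. Ciliberto, A. Verra, \emph{Curves of minimal genus on a general abelian variety}, Compositio Math. 96 (1995).

\bibitem[Be1]{be1} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977).

\bibitem[Be2]{be2} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

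\bibitem[Be3]{be3} A. Beauville, \emph{Vector bundles on curves and theta functions}, arXiv:math/0502179.

\bibitem[Ber]{ber} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).

\bibitem[CZ]{cz} S. Casalaina-Martin, Z. Zhang, \emph{The moduli space of cubic surface pairs via the intermediate Jacobians of Eckardt cubic threefolds}, arXiv:2002.09861.

\bibitem[De1]{de1} O. Debarre, \emph{Sur les vari\'et\'es de Prym des courbes t\'etragonales}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem[De2]{de2} O. Debarre, \emph{Sur le probl\`eme de Torelli pour les vari\'et\'es de Prym}, Amer. J. Math. 111 (1989).

\bibitem[Do]{do} R. Donagi, \emph{The fibers of the Prym map}, Contemp. Math. 136 (1992).

\bibitem[FNS]{fns} P. Frediani, J.C. Naranjo, I. Spelta, \emph{The fibers of the ramified Prym map}, arXiv:2007.02068.

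\bibitem[Ik]{ik} A. Ikeda, \emph{Global Prym-Torelli theorem for double coverings of elliptic curves}, arXiv:1812.07837.

\bibitem[IL]{il} E. Izadi, H. Lange, \emph{Counter-examples of high Clifford index to Prym-Torelli}, J. Algebraic Geom. 21 (2012).

\bibitem[La]{la} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MN]{mn} V.O. Marcucci, J.C. Naranjo, \emph{Prym varieties of double coverings of elliptic curves}, Int. Math. Res. Not. (2014).

\bibitem[MP]{mp} V.O. Marcucci, G.P. Pirola, \emph{Generic Torelli theorem for Prym varieties of ramified coverings}, Compositio Math. 148 (2012).

\bibitem[Mu1]{mu0} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).

\bibitem[Mu2]{mu} D. Mumford, \emph{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974.

\bibitem[NR]{nr} D.S. Nagaraj, S. Ramanan, \emph{Polarisations of type $(1,2,\dots,2)$ on abelian varieties}, Duke Math. J. 80 (1995).

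\bibitem[NO1]{no} J.C. Naranjo, A. Ortega, \emph{Generic injectivity of the Prym map for double ramified coverings}, with an appendix by A. Verra, arXiv:1708.06512.

\bibitem[NO2]{no2} J.C. Naranjo, A. Ortega, \emph{Global Prym-Torelli for double coverings ramified in at least 6 points}, arXiv:2005.11108.

\bibitem[Pa]{pa} S. Pantazis, \emph{Prym varieties and the geodesic flow on $SO(n)$}, Math. Ann. 273 (1986).

\bibitem[Ra]{ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem[Ve]{ve} A. Verra, \emph{The Prym map has degree two on plane sextics}, in The Fano Conference, Univ. Torino, 2004.

\bibitem[We]{we} G. Welters, \emph{Recovering the curve data from a general Prym variety}, Amer. J. Math. 109 (1987).

\end{thebibliography}

\end{document}
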